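# Decoding Low-Rank Parity-Check Codes Without Failures by a Key Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Low-Rank Parity-Check (LRPC) codes can be decoded in the worst case, whereas their known decoders are analysed only for random errors. We formulate a key equation over products of subspaces of $\mathbb F_{q^m}$, which is solved by a single linear system. Consider a random LRPC code of length $n$, dimension $k$ and density $d$, at a fixed rate. With probability at least $1-5q^{-n}$ over the choice of the code, our algorithm corrects *every* error of rank up to $(1-\varepsilon)(n-k)/d$, essentially the radius of the classical probabilistic decoder. This holds for $d\ge Cn^{2/3}$ with $m$ linear in $n$, and for $d\ge n^{\gamma}$, for any $\gamma>0$, with $m$ polynomial in $n$. Further, in the latter setting density $O(\log n)$ suffices for correcting every error of rank $n^{1-\gamma}$, and no smaller order of density does.

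## 1 Introduction

Two families dominate the decoding of $\mathbb F_{q^m}$-linear codes in the rank metric. Gabidulin codes [8] are decoded by key equations, and Puchinger, Rosenkilde, Li and Sidorenko [16] showed that many of these are instances of one Padé-type problem over skew polynomials. Such a decoder corrects all errors up to its radius. LRPC codes [9] have no skew polynomial structure, which is why they are used in cryptography. Their decoders work for most errors but not for all, and the failures can be exploited to recover secret keys [18].

The aim of this paper is to remove these failures. We give a key equation for LRPC codes: if $H$ is the parity-check matrix and $s$ the syndrome, we look for a scalar $g\neq0$ and a vector $v$, both taken from small subspaces, such that
$$Hv=g\,s .$$
We prove that for almost every LRPC code in the ranges above, and for every error $e$ within the radius, this equation has a solution and all its solutions satisfy $v=ge$. To our knowledge, this is the first polynomial-time decoder for LRPC codes with a worst-case guarantee for a polynomial number of errors.

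The results are asymptotic, and they leave one important case open. Current cryptosystems take $d$ and the error rank both of order $\sqrt n$, with $m$ of order $n$. For such $d$ we reach the classical radius only with $m$ of order $n^3$.

Section 1.1 discusses related work, and Section 2 fixes notation. Section 3 gives the algorithm and states the decoding radii. These rest on the existence of a solution, proved in Section 4, and on its uniqueness, proved in Section 5.

### 1.1 Related Work

LRPC codes were introduced by Gaborit, Murat, Ruatta and Zémor [9]. The entries of $H$ lie in a space $F$ of dimension $d$. If the entries of the error span a space $E$ of dimension $r$, then the entries of the syndrome span a subspace $S$ of the product $FE$. The classical decoder requires $S=FE$, and then recovers $E$ by intersecting multiples of $S$. It needs $rd\le n-k$, and for a random error it fails with probability about $q^{-(n-k-rd+1)}$; see [4] for a rigorous bound.

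Aragon et al. [2] lower the failure probability by procedures which enlarge $S$. Franch and Li [7] multiply $S$ by powers of $F$ when $F$ is spanned by powers of one element. Interleaving also lowers the failure probability [1, 17]. All these analyses assume random errors. We borrow from [2, 7] the idea of multiplying $S$ by $F$, but we never try to reconstruct $FE$ or $E$ from it.

In the Hamming metric, Sipser and Spielman [19] obtained worst-case decoding of LDPC codes from expander graphs. We similarly use that the coefficient matrices of $H$ form a dimension expander, see e.g. [5, 10, 12]. Their local decoding step has no evident counterpart for subspaces. Our algorithm is instead modelled on that of Welch and Berlekamp [21], which Loidreau [14] adapted to Gabidulin codes.

The proofs use several known tools:

- the linear Plünnecke inequality [13], with Petridis' proof [15];
- Cartan's bound on prolongations [3];
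- a maximal-rank argument of Flanders [6];
- a union bound in the style of Heintz and Schnorr [11].

We include proofs of the versions that we need.

## 2 Preliminaries

### 2.1 The Rank Metric and LRPC Codes

Let $K=\mathbb F_{q^m}$, and let vectors be columns. The *support* of $e\in K^n$ is the $\mathbb F_q$-span of its entries, and the *rank* of $e$ is the dimension of the support. A vector of rank $r$ can be written $e=B\beta$, where $B\in\mathbb F_q^{n\times r}$ has rank $r$ and the entries of $\beta\in K^r$ are a basis of the support. We use the same terms for any other field extension.

Throughout, $0<k<n$ and $\rho=n-k$.

**Definition 1.** Let $H_1,\dots,H_d\in\mathbb F_q^{\rho\times n}$ and $f=(f_1,\dots,f_d)\in K^d$. The *LRPC code* of density $d$ given by these is the kernel in $K^n$ of
$$H=f_1H_1+\dots+f_dH_d .$$
We write $F$ for the $\mathbb F_q$-span of the $f_i$. In a *random* LRPC code, the $f_i$ and the entries of the $H_i$ are independent and uniform.

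The code has dimension at least $k$. The decoder knows $H$ and $F$, and it must find the error $e$ from the syndrome $s=He$.

Let $\mathcal R=\mathbb F_q[X_1,\dots,X_d]$, and let $\mathcal R_j$ be its space of forms of degree $j$. This space has dimension
$$N_j=\binom{d+j-1}{j}.$$
We put $H(X)=\sum_iX_iH_i$, so that $H=H(f)$. We often use $N_j\ge(d/j)^j$ and $\binom ab\le(3a/b)^b$.

*Remark 1.* The condition $S=FE$ cannot hold for all errors. Let $r\le k$ and choose the columns of $B$ in the kernel of $H_1$. Then $S\subseteq\langle f_2,\dots,f_d\rangle E$ has dimension at most $(d-1)r$, while $FE$ usually has dimension $dr$.

### 2.2 Products of Subspaces

Let $L\subseteq L'$ be fields. For $L$-subspaces $T,V\subseteq L'$, let $TV$ be the span of all products $tv$ with $t\in T$ and $v\in V$. Let $T^0=L$ and $T^{i+1}=TT^i$. In particular, $F^j=\{g(f):g\in\mathcal R_j\}$.

**Lemma 1** ([13, 15]). *Let $T,V$ be non-zero and of finite dimension, with $\dim TV\le\lambda\dim V$. Then $\dim T^i\le\lambda^i\dim V$ for all $i$.*

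*Proof.* Choose a non-zero subspace $V_0\subseteq V$ minimising $\lambda_0=\dim TV_0/\dim V_0$, so that $\lambda_0\le\lambda$. We claim that $\dim TCV_0\le\lambda_0\dim CV_0$ for every subspace $C$ of finite dimension.

We use induction on $\dim C$. Write $C=C'\oplus Lc$ and $V_1=\{v\in V_0:cv\in C'V_0\}$. Then
$$\dim CV_0=\dim C'V_0+\dim V_0-\dim V_1 .$$
Since $cTV_1\subseteq TC'V_0\cap cTV_0$ and $\dim TV_1\ge\lambda_0\dim V_1$, we get
$$\dim TCV_0\le\dim TC'V_0+\dim TV_0-\dim TV_1\le\lambda_0\dim CV_0 .$$
Applying the claim to $C=T^0,\dots,T^{i-1}$ gives $\dim T^i\le\dim T^iV_0\le\lambda^i\dim V$. ∎

### 2.3 Expanding Tuples of Matrices

**Definition 2.** Matrices $A_1,\dots,A_d\in L^{\rho\times n}$ have *loss $\kappa$ up to dimension $u$* over $L$ if every subspace $U\subseteq L^n$ with $\dim U\le u$ satisfies
$$\dim(A_1U+\dots+A_dU)\ge(d-\kappa)\dim U .$$

Equivalently, the space of relations
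$$Z(U)=\Big\{(z_1,\dots,z_d)\in U^d:\ \sum\nolimits_iA_iz_i=0\Big\}$$
has dimension at most $\kappa\dim U$. The following is the usual counting argument for dimension expanders.

**Lemma 2.** *Let $0<\varepsilon<1$ and $\kappa=2n/(\varepsilon\rho)$. With probability at least $1-2q^{-n}$, independent uniform matrices $H_1,\dots,H_d\in\mathbb F_q^{\rho\times n}$ have loss $\kappa$ up to dimension $(1-\varepsilon)\rho/d$.*

*Proof.* Fix $U$ of dimension $w$, where $1\le w\le(1-\varepsilon)\rho/d$, with basis matrix $B$. The $\rho\times dw$ matrix $(H_1B\mid\dots\mid H_dB)$ is uniform, and its kernel is isomorphic to $Z(U)$.

Let $\Delta$ be the least integer greater than $\kappa w$. There are at most $q^{dw\Delta}$ subspaces of dimension $\Delta$ in $\mathbb F_q^{dw}$, and each lies in the kernel with probability $q^{-\rho\Delta}$. So $U$ violates the condition with probability at most $q^{-\varepsilon\rho\Delta}\le q^{-2nw}$. There are at most $q^{nw}$ choices of $U$, and $\sum_{w\ge1}q^{-nw}\le2q^{-n}$. ∎

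We will need this property over rational function fields as well.

**Lemma 3.** *Let $A_1,\dots,A_d$ have entries in $L[\lambda_1,\dots,\lambda_t]$. If their values at $\lambda=0$ have loss $\kappa$ up to dimension $u$ over $L$, then the $A_i$ have loss $\kappa$ up to dimension $u$ over $L(\lambda_1,\dots,\lambda_t)$.*

*Proof.* By adjoining one variable at a time, we may assume $t=1$. Let $U\subseteq L(\lambda)^n$ have dimension $w\le u$. Let the columns of $B$ be a basis of the $L[\lambda]$-module $U\cap L[\lambda]^n$.

Then $B(0)$ has rank $w$. Indeed, if $B(0)y=0$ for a non-zero $y\in L^w$, then $By/\lambda$ would lie in the module without being an $L[\lambda]$-combination of the basis. The rank of $(A_1B\mid\dots\mid A_dB)$ is at least its rank at $\lambda=0$, which is at least $(d-\kappa)w$. ∎

## 3 Decoding LRPC Codes by a Key Equation

### 3.1 The Key Equation

The decoder has one parameter, the *degree* $j\ge1$.

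**Problem 1** (Key equation of degree $j$). Given $s\in K^\rho$ with support $S$, find a non-zero $g\in F^j$ and a vector $v$ with entries in $F^{j-1}S$ such that $Hv=g\,s$.

The equation is $\mathbb F_q$-linear in $(g,v)$. For $j=1$ it asks for $g\in F$ and $v\in S^n$. The element $g$ takes the place of the error locator: it is a common denominator which expresses the entries of $e$ through those of $s$.

---

**Algorithm 1** Decode an LRPC code by Problem 1

**Input:** $H$, $F$, a degree $j$, and a syndrome $s$.
**Output:** A vector with syndrome $s$, or "fail".

1. Compute $\mathbb F_q$-bases of $F^j$ and $F^{j-1}S$, where $S$ is the support of $s$.
2. Solve the linear system $Hv=gs$ for $g\in F^j$ and $v\in(F^{j-1}S)^n$.
3. **if** some solution has $g\neq0$ **then return** $g^{-1}v$ **else return** "fail".

---

All the spaces involved lie in $K$, so the system has at most $(n+1)m$ unknowns and $\rho m$ equations over $\mathbb F_q$. For $d,j\le n$ the algorithm therefore costs $O(n^3m^3)$ operations in $\mathbb F_q$.

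The following theorem reduces correctness to properties of the code alone.

**Theorem 1.** *Let $r,j\ge1$ and $\kappa>0$, and assume the following.*

*(a) $H_1,\dots,H_d$ have loss $\kappa$ up to dimension $r$, and $N_j>\kappa(\kappa+1)^{j-1}r^2$.*

*(b) No non-zero form in $\mathcal R_j$ vanishes at $f$.*

*(c) If $E\subseteq K$ has dimension at most $r$, then no non-zero codeword has all its entries in $F^jE$.*

*Then Algorithm 1 returns $e$ on input $s=He$, for every $e$ of rank at most $r$.*

*Proof.* The case $e=0$ is clear. Otherwise write $e=B\beta$ with support $E$, so that $s=HB\beta$. By (a) and Proposition 2 in Section 4, there are a non-zero $G\in\mathcal R_j$ and a matrix $A$ over $\mathcal R_{j-1}$ with
$$G\cdot I=A\,H(X)B .$$
Evaluate at $f$, and multiply by $B$ on the left and by $\beta$ on the right. This gives $G(f)\,e=B\,A(f)\,s$, whose entries lie in $F^{j-1}S$. Since $G(f)\ne0$ by (b), the pair $(G(f),G(f)e)$ solves Problem 1.

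Now let $(g,v)$ be any solution. Then $H(v-ge)=0$. Since $S\subseteq FE$, the entries of both $v$ and $ge$ lie in $F^jE$. By (c) we get $v=ge$. ∎

### 3.2 The Decoding Radius

In the next two theorems, $0<\varepsilon<1$ and $\kappa=2n/(\varepsilon\rho)$, and $r$ is an integer with
$$1\le r\le(1-\varepsilon)\rho/d .$$
The first theorem covers extension degrees as small as a constant times $n$.

**Theorem 2.** *Assume that*
$$d>\kappa r^2,\qquad d\ge3\sqrt m,\qquad \frac{64n^2}{\rho}\le m\le\frac{\rho^2}{16r}.$$
*With probability at least $1-5q^{-n}$, a random LRPC code is such that Algorithm 1 with $j=1$ corrects every error of rank at most $r$.*

*Proof.* Condition (a) of Theorem 1 follows from Lemma 2 and $N_1=d$. Conditions (b) and (c) follow from Proposition 3 in Section 5.1. The failure probabilities add up to at most $5q^{-n}$. ∎

The second theorem allows much smaller densities, at the price of a larger field. Put
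$$\ell=\lfloor\log_2n\rfloor+1,\qquad d_0=\lceil8n\ell/\rho\rceil .$$

**Theorem 3.** *Assume that $d\ge d_0$, and that $j\ge1$ satisfies*
$$N_j>\kappa(\kappa+1)^{j-1}r^2,\tag{1}$$
$$r\binom{d_0+j-1}{j}\le\frac{\rho}{2d_0},\tag{2}$$
$$m\ge2r^2N_{j+1}+n.\tag{3}$$
*With probability at least $1-5q^{-n}$, a random LRPC code is such that Algorithm 1 with degree $j$ corrects every error of rank at most $r$.*

*Proof.* Condition (a) of Theorem 1 follows from Lemma 2 and (1). Conditions (b) and (c) follow from Proposition 5 in Section 5.2. The failure probabilities again add up to at most $5q^{-n}$. ∎

We now state these results at a fixed rate.

**Corollary 1.** *Fix $R,\varepsilon,\gamma\in(0,1)$, and let $k=\lfloor Rn\rfloor$. There is a constant $C$ such that the following holds for all $q$, all sufficiently large $n$ and all $d\le n$. With probability at least $1-5q^{-n}$, a random LRPC code is such that Algorithm 1, with a suitable degree, corrects every error of rank at most*

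1. *$(1-\varepsilon)(n-k)/d$, provided that $d\ge Cn^{2/3}$ and $Cn\le m\le n^{4/3}$;*
2. *$\min\{(1-\varepsilon)(n-k)/d,\ n^{1-\gamma}\}$, provided that $d\ge C\ln n$ and $m\ge3n^6$.*

*Proof.* Let $r$ be the integer part of the stated radius; we may assume $r\ge1$. Note that $\kappa\le2/(\varepsilon(1-R))$ is bounded.

In the first case, $r\le n/d\le n^{1/3}/C$. For large $C$ and $n$, all hypotheses of Theorem 2 then hold.

In the second case we apply Theorem 3. We have $d_0\le a\ln n$ for a constant $a$ depending only on $R$, so $d\ge d_0$ if $C\ge a$. Let $x=d/\ln n$, so that $C\le x\le n$, and take $j=\lceil2\ln n/\ln x\rceil$. Then
$$n^2\le x^j\le n^3\qquad\text{and}\qquad\tfrac13x\ln x\le d/j\le\tfrac12x\ln x .$$
For large $C$, the three conditions are verified as follows.

- We have $N_j\ge(d/j)^j\ge(\kappa+1)^jx^j\ge(\kappa+1)^jn^2$, which gives (1).
- We have $\binom{d_0+j-1}{j}\le(3+\tfrac32a\ln x)^j\le x^{\gamma j/6}\le n^{\gamma/2}$. Since $r\le n^{1-\gamma}$, this gives (2) for large $n$.
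- We have $N_j\le(3+\tfrac32x\ln x)^j\le x^{4j/3}\le n^4$. Together with $N_{j+1}\le dN_j$ and $rd\le n$, this gives $2r^2N_{j+1}+n\le3n^6$, and hence (3). ∎

For $d\ge n^\gamma$, the minimum in the second case is $(1-\varepsilon)(n-k)/d$. The exponent 6 is chosen to cover all densities at once, and it is often wasteful.

*Example 1.* At a fixed rate, let $d=\lceil\sqrt n\,\rceil$ and $r=\lfloor(1-\varepsilon)\rho/d\rfloor$. For large $n$, conditions (1) and (2) hold with $j=3$. Condition (3) then holds for some $m=O(n^3)$.

## 4 Existence of a Solution

In this section, $H_1,\dots,H_d$ have loss $\kappa$ up to dimension $r$, and $B\in\mathbb F_q^{n\times r}$ has rank $r$. Errors of smaller rank are covered by decreasing $r$.

The rows of $H(X)B$ express the entries of the syndrome in terms of $f$ and $\beta$. We measure what they fail to generate by the graded module
$$Q=\mathcal R^{1\times r}\big/\,\mathcal R^{1\times\rho}H(X)B ,$$
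and we write $Q_j$ for its part of degree $j$. The free module $\mathcal R^{1\times r}$ has dimension $rN_j$ in degree $j$. The growth of $Q$, on the other hand, is bounded independently of $d$.

**Proposition 1.** *For all $j\ge1$ we have $\dim Q_j\le\kappa(\kappa+1)^{j-1}r$.*

*Proof.* The dimensions do not change under field extension, so we work over the infinite field $L=\mathbb F_q(\lambda)$. By Lemma 3, the $H_i$ have loss $\kappa$ up to dimension $r$ over $L$. Let $U\subseteq L^n$ be the column space of $B$.

A linear functional on $Q_1$ is a tuple $(\zeta_1,\dots,\zeta_d)\in(L^r)^d$ with $\sum_iH_iB\zeta_i=0$, where $\zeta_i$ acts on the coefficient of $X_i$. Putting $z_i=B\zeta_i$ identifies the dual of $Q_1$ with $Z(U)$.

For a linear form $x=\sum_i\xi_iX_i$ and $z\in Z(U)$, write $z(x)=\sum_i\xi_iz_i\in U$. Given a basis $x_1,\dots,x_d$ of the linear forms, put
$$Q^{(a)}=Q/(x_1,\dots,x_a)Q,\qquad Z_a=\{z\in Z(U):z(x_1)=\dots=z(x_a)=0\}.$$
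Then $Z_a$ is the dual of $Q^{(a)}_1$.

*Step 1: choice of the basis.* Let $\theta=\kappa/(\kappa+1)$. We choose the $x_a$ one by one so that
$$\dim Z_a\le\kappa r\,\theta^a.\tag{4}$$
This holds for $a=0$ by Definition 2. If $Z_a=0$, let $x_{a+1}$ be any form independent of the previous ones.

Otherwise, let $x=x_{a+1}$ be a form for which the map $z\mapsto z(x)$ on $Z_a$ has the largest possible rank $t$. Since $t>0$, this form is independent of the previous ones. The kernel of the map is $Z_{a+1}$. Call its image $U'$, and choose $y_1,\dots,y_t\in Z_a$ such that the $y_b(x)$ are a basis of $U'$.

We claim that $z(x')\in U'$ for all $z\in Z_{a+1}$ and all linear forms $x'$. Suppose not. Then the vectors
$$y_1(x+\mu x'),\ \dots,\ y_t(x+\mu x'),\ z(x')$$
are independent for $\mu=0$, and hence for some non-zero $\mu\in L$. But $z(x+\mu x')=\mu z(x')$, so the form $x+\mu x'$ gives rank at least $t+1$. This contradicts the choice of $x$.

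Taking $x'=X_1,\dots,X_d$ shows that $Z_{a+1}\subseteq Z(U')$. Therefore
$$\dim Z_{a+1}\le\kappa t=\kappa(\dim Z_a-\dim Z_{a+1}).$$
That is, $\dim Z_{a+1}\le\theta\dim Z_a$, which proves (4).

*Step 2: higher degrees.* Let $h_j(a)=\dim Q^{(a)}_j$. Multiplication by $x_{a+1}$ maps $Q^{(a)}_{j-1}$ to $Q^{(a)}_j$ with cokernel $Q^{(a+1)}_j$. Hence $h_j(a)\le h_{j-1}(a)+h_j(a+1)$. Since $h_j(d)=0$ for $j\ge1$, we obtain
$$h_j(a)\le\sum_{b=a}^{d-1}h_{j-1}(b).$$
Now $\sum_{b\ge a}\theta^b=(\kappa+1)\theta^a$. Starting from (4), induction on $j$ gives $h_j(a)\le\kappa r(\kappa+1)^{j-1}\theta^a$. The proposition is the case $a=0$. ∎

**Proposition 2.** *If $N_j>\kappa(\kappa+1)^{j-1}r^2$, then there are a non-zero $G\in\mathcal R_j$ and a matrix $A\in\mathcal R_{j-1}^{r\times\rho}$ such that $G\cdot I=A\,H(X)B$.*

*Proof.* Send $G\in\mathcal R_j$ to the classes in $Q_j$ of the $r$ rows of $G\cdot I$. This is a linear map from a space of dimension $N_j$ to one of dimension $r\dim Q_j$. The latter is less than $N_j$ by Proposition 1. A non-zero $G$ in the kernel is as required. ∎

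Note that neither proposition involves $\beta$. In particular, they are unaffected by any multiplicative relations between the support of the error and $F$.

## 5 Uniqueness of the Solution

It remains to establish conditions (b) and (c) of Theorem 1. The two ranges of $m$ need different arguments.

### 5.1 Small Extension Degrees

Here we count the relevant words directly. Lemma 1 controls the probability that each of them is a codeword.

**Proposition 3.** *Assume $r\ge1$, $rd\le\rho$, $d\ge3\sqrt m$ and $64n^2/\rho\le m\le\rho^2/(16r)$. With probability at least $1-3q^{-n}$, a random LRPC code satisfies conditions (b) and (c) of Theorem 1 for $j=1$.*

*Proof.* We have $d\le n$ and $m\ge64n$. The $f_i$ are therefore linearly dependent with probability at most $q^{d-m}\le q^{-n}$, which gives (b).

We next show that $F^2=K$ with high probability. If $F^2\ne K$, there is a non-zero $\mu\in K$ with $\operatorname{Tr}(\mu f_af_b)=0$ for all $a,b$, where $\operatorname{Tr}$ is the trace to $\mathbb F_q$. Let $h=\lfloor d/2\rfloor$, and condition on linearly independent values of $f_1,\dots,f_h$. For a fixed $\mu$, the equations with $a\le h<b$ hold with probability $q^{-h(d-h)}$. Since $h(d-h)\ge(9m-1)/4\ge2m$, a union bound over $\mu$ shows that $F^2\neq K$ with probability at most $q^{-m}\le q^{-n}$.

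Now fix $f$ with $F^2=K$. By Lemma 1, every subspace $V\subseteq K$ of dimension $w\ge1$ satisfies $m\le(\dim FV/w)^2\,w$, that is,
$$\dim FV\ge\sqrt{mw}.$$
If $c\in K^n$ has support $V$, then the entries of $Hc$ are independent and uniform in $FV$. So a word of rank $w$ is a codeword with probability at most $q^{-\rho\sqrt{mw}}$.

Consider the words of rank $w$ whose entries lie in $FE$ for some $E$ of dimension at most $r$. They have $w\le rd\le\rho$, and we count them in the form $B\beta$.

- If $w\le r$, there are at most $q^{nw+mw}$ of them.
- If $w>r$, we choose $r$ generators of $E$, then $\beta\in(FE)^w$, and then $B$. This gives at most $q^{rm+wrd+nw}$ words.

In both cases the count is at most $q^{\min(w,r)m+2nw}$. The two bounds on $m$ give
$$\min(w,r)\,m\le\sqrt{rm}\,\sqrt{mw}\le\tfrac14\rho\sqrt{mw},\qquad 2nw\le2n\sqrt{\rho w}\le\tfrac14\rho\sqrt{mw}.$$
Hence (c) fails with probability at most
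$$\sum_{w=1}^{\rho}q^{-\rho\sqrt{mw}/2}\le\rho\,q^{-4n}\le q^{-n},$$
where we used $\rho\sqrt m\ge8n$. ∎

### 5.2 Large Extension Degrees

For general $j$, the space $F^jE$ can have dimension far above $n$, so neither counting nor the minimum distance gives (c). We first prove (c) with the $f_i$ replaced by indeterminates, and then specialise. We begin with the observation that the support of a codeword of small rank expands poorly.

**Lemma 4.** *Let $A_1,\dots,A_d\in L^{\rho\times n}$ have loss $\kappa$ up to dimension $u$. Let $t_1,\dots,t_d$ be elements of an extension field $L'$, with $L$-span $T$. Suppose $c\in(L')^n$ satisfies $\sum_it_iA_ic=0$, and that its support $V$ has dimension $w\le u$ over $L$. Then $\dim TV\le\kappa w$.*

*Proof.* Write $c=B\beta$. The $L$-linear map
$$(L^{1\times w})^d\to L',\qquad(y_1,\dots,y_d)\mapsto\sum\nolimits_it_i\,y_i\beta$$
has image $TV$. It vanishes on the row space of $(A_1B\mid\dots\mid A_dB)$, which has dimension at least $(d-\kappa)w$. ∎

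The next proposition applies this lemma after absorbing all but $d_0$ of the variables into the base field. Doing so makes the rank of a would-be codeword small, while enough variables remain to force expansion.

**Proposition 4.** *Let $d\ge d_0$, and assume (2). Suppose that $H_1,\dots,H_{d_0}$ have loss $\kappa_0=4n/\rho$ up to dimension $\rho/(2d_0)$. Then every matrix $P\in\mathcal R_j^{n\times r}$ has the same rank over $\mathbb F_q(X)$ as $H(X)P$.*

*Proof.* Otherwise there is a $y\in\mathbb F_q(X)^r$ such that $c=Py$ is non-zero and $H(X)c=0$.

Put $\lambda_i=X_i/X_1$ for $i>d_0$, and let $L=\mathbb F_q(\lambda_{d_0+1},\dots,\lambda_d)$. Then $\mathbb F_q(X)=L(X_1,\dots,X_{d_0})$, and $X_1,\dots,X_{d_0}$ are algebraically independent over $L$. Let $T$ be their $L$-span. We can write
$$H(X)=\sum_{i=1}^{d_0}X_iA_i,\qquad A_1=H_1+\sum_{i>d_0}\lambda_iH_i,\qquad A_i=H_i\quad(2\le i\le d_0).$$
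By Lemma 3, the $A_i$ have loss $\kappa_0$ up to dimension $\rho/(2d_0)$ over $L$.

Every entry of $P$ lies in $T^j$. So the support $V$ of $c$ over $L$ lies in $T^jy_1+\dots+T^jy_r$. Its dimension $w$ is therefore at most $r\binom{d_0+j-1}{j}$, which is at most $\rho/(2d_0)$ by (2).

Lemma 4 now gives $\dim TV\le\kappa_0w$, and Lemma 1 gives $\dim T^\ell\le\kappa_0^\ell\,n$. On the other hand, $d_0\ge2\kappa_0\ell$ and $2^\ell>n$, so
$$\dim T^\ell=\binom{d_0+\ell-1}{\ell}\ge(d_0/\ell)^\ell\ge(2\kappa_0)^\ell>\kappa_0^\ell\,n .$$
This is a contradiction. ∎

**Proposition 5.** *Let $d\ge d_0$, and assume (2) and (3). With probability at least $1-3q^{-n}$, a random LRPC code satisfies conditions (b) and (c) of Theorem 1.*

*Proof.* Apply Lemma 2 with $\varepsilon=1/2$ to $H_1,\dots,H_{d_0}$. The hypothesis of Proposition 4 then holds with probability at least $1-2q^{-n}$.

Call $f$ *generic* if, for every square matrix over $\mathcal R_{j+1}$ of size at most $r$ whose determinant is a non-zero polynomial, this determinant does not vanish at $f$. Write $N=N_{j+1}$, and note that $N\ge j+1$. There are at most $rq^{r^2N}$ such matrices. By the Schwartz–Zippel lemma [20], each determinant vanishes at $f$ with probability at most $r(j+1)q^{-m}$. By (3), the probability that $f$ is not generic is at most
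$$r^2(j+1)\,q^{r^2N-m}\le q^{2r^2N-m}\le q^{-n}.$$

Assume that both events hold. For a non-zero $G\in\mathcal R_j$, the $1\times1$ matrix $(X_1G)$ shows that $G(f)\neq0$. This is (b).

For (c), let $c$ be a codeword with entries in $F^jE$, where $E$ is spanned by the entries of some $\beta\in K^r$. Then $c=P(f)\beta$ for some $P\in\mathcal R_j^{n\times r}$. Let $r'$ be the rank of $P$ over $\mathbb F_q(X)$; we may assume $r'\ge1$.

By Proposition 4, the matrix $H(X)P$ has a non-zero minor of size $r'$. Its entries lie in $\mathcal R_{j+1}$, so this minor does not vanish at $f$. Thus
$$\operatorname{rank}_K\big(H\,P(f)\big)\ge r'\ge\operatorname{rank}_KP(f),$$
and the matrices $HP(f)$ and $P(f)$ have the same kernel. Since $HP(f)\beta=Hc=0$, we conclude that $c=0$. ∎

### 5.3 Logarithmic Density Is Necessary

The bound $d\ge C\ln n$ in Corollary 1 is optimal up to the constant, for any decoder and any $m$.

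**Proposition 6.** *For every $R\in(0,1)$ there is a constant $b$ such that every LRPC code with $k\ge Rn$ and density $d$ has a non-zero codeword of rank at most $b^d$.*

*Proof.* Choose an integer $a\ge1$ with $(1-R)^{-a}>3(a+1)$, and let $b=3(a+1)$. For all $i\le ad$ we have
$$\dim F^i\le\binom{d+ad}{d}\le b^d .$$
If $\dim F^{i+1}\ge(n/\rho)\dim F^i$ held for all $0\le i<ad$, then $\dim F^{ad}\ge(1-R)^{-ad}>b^d$, which is impossible. So $n\dim F^i>\rho\dim F^{i+1}$ for some $i<ad$.

For this $i$, the $\mathbb F_q$-linear map $H:(F^i)^n\to(F^{i+1})^\rho$ has a non-zero kernel. Its elements are codewords of rank at most $b^d$. ∎

A code which corrects every error of rank $n^{1-\gamma}$ has no non-zero codeword of that rank or less. It therefore has $d=\Omega(\log n)$.

## 6 Conclusion

We have shown that decoding failures are not inherent to LRPC codes. The key equation $Hv=gs$ of Problem 1 gives a deterministic polynomial-time decoder which corrects all errors up to essentially the classical radius, for all but an exponentially small fraction of the codes. This holds with $m$ linear in $n$ for densities $d\ge Cn^{2/3}$, and with $m$ polynomial in $n$ for densities $d\ge n^\gamma$; see Corollary 1. For such a code, a Niederreiter-type cryptosystem decrypts every valid ciphertext correctly. We also determined that $\log n$ is the order of density at which a polynomial number of adversarial errors becomes correctable.

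Several questions remain.

- The main one is to reach $m=O(n)$ when $d$ and $r$ are both of order $\sqrt n$.
- Lemma 2 needs unstructured matrices $H_i$, so quasi-cyclic and ideal LRPC codes are not covered.
- We know of no efficient test that a given code satisfies the conditions of Theorem 1.
- We solved Problem 1 by plain linear algebra. It is a multivariate Padé-type problem, and a structured algorithm, as row reduction is for Gabidulin codes in [16], might solve it much faster.
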